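\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ck}{\omega_1^{\mathrm{CK}}}
\newcommand{\br}{\mathsf{br}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\code}[1]{\langle #1\rangle}
\newcommand{\Zero}{\mathit{Zero}}
\newcommand{\One}{\mathit{One}}
\newcommand{\Add}{\mathit{Add}}
\newcommand{\Mul}{\mathit{Mul}}
\newcommand{\defin}[1]{\textbf{\emph{#1}}}

\title{Higher-Order Grammars and Lexicographic Orders:\\
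Every Computable Ordinal at Order Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the linear orders obtained by sorting a higher-order language lexicographically. \'Esik and Iv\'an conjectured that, at each order of the OI-hierarchy, the ordinals obtained in this way are bounded by a finite tower of $\omega$'s, as they are for deterministic safe recursion schemes. We refute the conjecture: from order four on, these ordinals are exactly the computable ones. Moreover, being well-ordered and being scattered are $\Pi^1_1$-complete properties of safe order-four grammars. The proof rests on a construction that resembles logical reflection, except that the mark of a node is the equality of two words instead of a letter. With such marks, a safe scheme of order four can reflect any recursively enumerable property of the prefixes of a branch.
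\end{abstract}

\section{Introduction}

A higher-order grammar generates a set of words, and the lexicographic order turns this set into a countable linear order. We ask which ordinals arise in this way, and how hard it is to tell whether a given grammar defines an ordinal. We answer both questions for every order from four on.

\subsection*{Ordinals Defined by Schemes and by Grammars}

There are two classical ways of describing a linear order by rewrite rules. A \emph{recursion scheme} is deterministic and generates one tree, whose leaves are read from left to right. A \emph{grammar} is nondeterministic and generates a language, whose words are sorted as in a dictionary.

Safe schemes are well understood. Bloom and \'Esik~\cite{BE10} showed that schemes of order one define exactly the ordinals below $\omega^{\omega^\omega}$. Braud and Carayol~\cite{BC10} proved that each further order adds one $\omega$ to this tower, so that safe schemes of all orders define the ordinals below $\varepsilon_0$. They obtained similar bounds for the Hausdorff rank of scattered orders.

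At order one, nondeterminism brings no new ordinal: \'Esik and Iv\'an~\cite{EI11} proved that every well-ordered context-free language has type less than $\omega^{\omega^\omega}$. In the conclusion of that paper they conjectured that the same happens throughout Damm's hierarchy of grammars~\cite{Damm82}. More precisely, the types of well-ordered languages of order $n$, and the ranks of scattered ones, should obey the tower bounds that hold for schemes. In particular they should all be less than $\varepsilon_0$. To our knowledge the conjecture has remained open.

\subsection*{Main Results}

Our construction resembles the \emph{endogenous} approach to global model-checking of Broadbent, Carayol, Ong and Serre~\cite{BCOS20}. Instead of describing a set of nodes by an external device, they build a scheme that writes the answer at each node of its own tree. They call this \emph{reflection}, and they achieve it for every property expressible in monadic second-order (MSO) logic.

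As long as marks are letters, undecidable properties cannot be reflected. We therefore use different marks. Each node carries two words, and it counts as marked when the two words coincide. Our first contribution (Theorem~\ref{thm:reflection}) is that a safe scheme of order four can then mark, up to a finite delay, the descendants of any recursively enumerable set of nodes.

MSO logic cannot see such marks, but the lexicographic order can. Let a grammar choose at each node which of the two words to output. At an unmarked node the choice splits the language into two intervals, while below a marked node all choices produce prefixes of a single periodic word. The grammar never detects that it has left a prescribed tree, yet its language stops branching shortly afterwards. This gives our main result (Theorem~\ref{thm:main}): for every $n\geq 4$, the types of well-ordered languages of order $n$ are exactly the computable ordinals. Both parts of the conjecture of \'Esik and Iv\'an are thus false, already for safe grammars over two letters.

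We derive two groups of consequences. The first is algorithmic: well-orderedness and scatteredness are $\Pi^1_1$-complete at order four (Theorem~\ref{thm:pi11}), and some much simpler properties are already undecidable (Corollary~\ref{cor:simple}). The second compares grammars with schemes. A single language of order four has all computable ordinals as initial segments (Theorem~\ref{thm:harrison}), whereas reflection and selection exclude such behaviour for schemes of any order, safe or not (Proposition~\ref{prop:schemes}).

We do not settle whether the conjectured bounds hold at orders two and three.

\subsection*{Related Work}

For context-free languages, well-orderedness and scatteredness are decidable~\cite{Esik11}. Gelle and Iv\'an showed how to compute the type of a well-ordered context-free language when it is less than $\omega^2$~\cite{GI19b}, and in general for the grammars that correspond to schemes of order one~\cite{GI19a}. Encoding computable trees in order to reach all computable ranks is a standard method, which Khoussainov and Minnes~\cite{KM09} applied to automatic structures.

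Several ingredients of our scheme have precedents. The evaluation of polynomials on Church numerals is classical~\cite{Schw76}. Kobayashi, Dal Lago and Grellois~\cite{KDG20} encoded Diophantine equations in probabilistic schemes by splitting a squared polynomial into two polynomials with natural coefficients. Cancelling a difference by accumulating tests that may vanish is a device used for polynomial automata by Benedikt, Duff, Sharad and Worrell~\cite{BDSW17}. Boiret, Pi\'orkowski and Schmude~\cite{BPS18} showed that zeroness becomes undecidable when registers may be substituted into one another.

The closest recent result is due to Xiao and Sun~\cite{XS26}, who proved that equivalence of schemes is undecidable at order four. We claim no novelty for the fact that an equality between terms can encode an undecidable problem. What we need in addition is that the equality is triggered node by node, that it makes all later output periodic, and that the lexicographic order is preserved until it is triggered.

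\subsection*{Structure of This Paper}

Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:schemes} defines schemes and their languages, and Section~\ref{sec:known} states the results that we quote. The reflection theorem is proved in Section~\ref{sec:reflection} and applied to ordinals in Section~\ref{sec:ordinals}. Section~\ref{sec:consequences} contains the consequences.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words}

We use the ordered alphabets $a<b$ and $0<1$. The empty word is $\epsilon$. We write $z\lhd z'$ if there are a word $s$ and letters $c<c'$ such that $sc$ is a prefix of $z$ and $sc'$ is a prefix of $z'$. Note that
\begin{equation}\label{eq:lhd}
z\lhd z' \quad\text{implies}\quad s\,z\,r\lhd s\,z'\,r' \quad\text{for all words } s,r,r'.
\end{equation}
The \defin{lexicographic order} is defined by letting $z<z'$ if $z\lhd z'$ or $z$ is a proper prefix of $z'$. The \defin{type} of a language is its order type under $<$. For instance, $b^*a$ has type $\omega$ and $b^*ab^*a$ has type $\omega^2$.

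Words over $\{0,1\}$ are called \defin{nodes}, and infinite words over $\{0,1\}$ are called \defin{branches}. A branch \defin{avoids} a set $W$ of nodes if none of its prefixes is in $W$. For a node $u=d_1\cdots d_\ell$ we let $\val(u)=\sum_{i=1}^{\ell}d_i2^{i-1}$. Thus $\val(u)<2^{|u|}$ and $\val(uv)=\val(u)+2^{|u|}\val(v)$.

\subsection{Linear Orders}

We write $\eta$ for the order type of the rationals. A linear order is \defin{scattered} if it has no subset of type $\eta$. The only fact that we need about the Hausdorff rank of scattered orders is that the ordinal $\omega^\alpha$ has rank $\alpha$; see~\cite{Ros82}.

An ordinal is \defin{computable} if it is the type of a decidable well-order on a decidable set. The computable ordinals are those below a countable ordinal $\ck$. They are closed under $\alpha\mapsto\omega^\alpha$, and $\varepsilon_0$ is one of them.

\subsection{Trees over the Integers}

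An \defin{$\N$-tree} is a non-empty prefix-closed set $T\subseteq\N^*$. A \defin{path} of $T$ is an infinite sequence all of whose finite prefixes are in $T$, and $T$ is \defin{well-founded} if it has no path. In that case we let $\rk(s)=\sup\{\rk(sn)+1\mid sn\in T\}$ for $s\in T$, and $\rk(T)=\rk(\epsilon)$. Every computable ordinal $\alpha$ is the rank of a decidable $\N$-tree, namely the tree of finite decreasing sequences in a computable copy of $\alpha$.

\section{Recursion Schemes and Their Languages}\label{sec:schemes}

Simple types are built from the ground type $o$ with $\to$. We let $\ord(o)=0$ and $\ord(\kappa\to\kappa')=\max(\ord(\kappa)+1,\ord(\kappa'))$. A type $\kappa_1\to\cdots\to\kappa_r\to o$ is \defin{homogeneous} if each $\kappa_i$ is homogeneous and $\ord(\kappa_1)\geq\cdots\geq\ord(\kappa_r)$.

A \defin{recursion scheme} $\mathcal S$ has a ranked alphabet of terminals, finitely many typed non-terminals including an initial one $I:o$, and one rule $F\,\xi_1\cdots\xi_r\to s$ for each non-terminal $F$. Here $s$ is an applicative term of ground type over the terminals, the non-terminals and the variables $\xi_i$. A rule can be applied to any subterm of ground type. Replacing by $\bot$ the maximal subterms headed by a non-terminal turns each term reachable from $I$ into a finite tree. These trees form a directed set, and their supremum is the tree \defin{generated} by $\mathcal S$. Its \defin{frontier} is the set of its leaves not labelled $\bot$, ordered from left to right.

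The scheme has \defin{order $n$} if all its non-terminals have order at most $n$. It is \defin{safe}~\cite{KNU02} if all its types are homogeneous and, in each rule, every subterm of order $j$ in argument position contains only variables of order at least $j$.

A \defin{grammar} is a scheme over the terminals $\br$, $a$, $b$, $e$, of arities $3$, $1$, $1$, $0$, in which $\br$ is read as a nondeterministic choice. Its \defin{language} $L(\mathcal S)\subseteq\{a,b\}^*$ consists of the words spelt by the letters $a$ and $b$ from the root of the generated tree to a leaf labelled $e$. This is the usual outside-in semantics. A \defin{(safe) language of order $n$} is the language of a (safe) grammar of order $n$. The safe languages of order $n$ form level $n$ of the OI-hierarchy~\cite{Damm82}; levels one and two are the context-free and the indexed languages.

\begin{example}
With $F:(o\to o)\to o$ and $D:(o\to o)\to o\to o$, the rules
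\[
I\to F\,b,\qquad F\,x\to\br\;(a\,e)\;(a\,(x\,e))\;(b\,(F\,(D\,x))),\qquad D\,x\,z\to x\,(x\,z)
\]
form a safe grammar of order two. Its language $\{b^ma,\ b^mab^{2^m}\mid m\geq 0\}$ has type $\omega$.
\end{example}

\section{Known Results}\label{sec:known}

\subsection{Schemes and Logic}

The first item below is due to Ong~\cite{Ong06}. All three are proved in~\cite{BCOS20}.

\begin{theorem}\label{thm:mso}
Let $\mathcal S$ be a scheme of order $n$, safe or not, generating a tree $t$.
\begin{enumerate}
\item \emph{(Model-checking)} Given $\mathcal S$ and an MSO sentence, one can decide whether the sentence holds in $t$.
\item \emph{(Reflection)} For each MSO formula $\varphi(x)$, some scheme of order $n$ generates $t$ with a mark on exactly the nodes that satisfy $\varphi$.
\item \emph{(Selection)} If $t\models\exists X\,\varphi(X)$, then some scheme of order $n$ generates $t$ with a mark on exactly the nodes of some set that satisfies $\varphi$.
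\end{enumerate}
\end{theorem}

By the first item, it is decidable whether a given word belongs to the language of a given grammar, and whether a given position of the generated tree carries a given label.

\begin{theorem}[\cite{Damm82,DG86}]\label{thm:damm}
The safe languages of order $n$ are those accepted by nondeterministic pushdown automata of order $n$. In particular, they are closed under intersection with regular languages.
\end{theorem}

\subsection{Computability}

\begin{theorem}[Davis, Putnam, Robinson, Matiyasevich; see~\cite{Mat93}]\label{thm:dprm}
From an algorithm enumerating a set $R\subseteq\N^2$, one can compute a polynomial $D$ with integer coefficients such that $(m,m')\in R$ iff $D(m,m',\bar r)=0$ for some tuple $\bar r$ of natural numbers.
\end{theorem}

The first two items of the next theorem are due to Kleene (see~\cite{Sacks90}) and the third to Harrison~\cite{Har68}.

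\begin{theorem}\label{thm:kleene}
The following holds.
\begin{enumerate}
\item There is a uniformly decidable sequence $(T_i)_{i\in\N}$ of $\N$-trees such that $\{i\mid T_i\text{ is well-founded}\}$ is $\Pi^1_1$-complete.
\item Some decidable $\N$-tree has a path but no hyperarithmetical path.
\item If a computable linear order is not a well-order and has no infinite hyperarithmetical decreasing sequence, then its type is $\ck\cdot(1+\eta)+\gamma$ for some computable ordinal $\gamma$.
\end{enumerate}
\end{theorem}

\section{Reflection of Recursively Enumerable Properties}\label{sec:reflection}

\subsection{Coincidences as Marks}

Let $W\subseteq\{0,1\}^*$ be recursively enumerable. We would like a scheme that marks the nodes below $W$, possibly with some delay. No algorithm can produce such a scheme if the mark is a letter: asking whether that letter occurs would decide whether $W$ is empty. We use a mark that MSO logic cannot test.

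\begin{definition}[Marking]\label{def:marking}
A \defin{marking} assigns to each node $u$ a pair $(x_u,y_u)$ of non-empty words over $\{a,b\}$. The node $u$ is \defin{live} if $x_u\lhd y_u$ and \defin{dead} if $x_u=y_u$. The marking \defin{reflects} $W$ if the following holds.
\begin{enumerate}
\item[(R1)] Every node is live or dead, and $\epsilon$ is live.
\item[(R2)] If $u$ is dead and $d\in\{0,1\}$, then $ud$ is dead and $x_{ud}$ is a power of $x_u$.
\item[(R3)] Every dead node has a prefix in $W$.
\item[(R4)] For each $v\in W$, all sufficiently long extensions of $v$ are dead.
\end{enumerate}
\end{definition}

By (R3) and (R4), a branch avoids $W$ iff all its prefixes are live.

For a word $z=c_1\cdots c_m$ and a term or tree $s$, we write $z(s)$ for $c_1\,(\cdots(c_m\,s)\cdots)$. The \defin{tree of a marking} is $t_\epsilon$, where the infinite trees $t_u$ are defined by
\begin{equation}\label{eq:tree}
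t_u=\br\;\,e\;\,x_u(t_{u0})\;\,y_u(t_{u1}).
\end{equation}

\begin{theorem}\label{thm:reflection}
From an algorithm enumerating a set $W\subseteq\{0,1\}^*$, one can construct a safe grammar $\mathcal S_W$ of order four that generates the tree of a computable marking reflecting $W$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:reflection}}

We first define an operation on pairs of words that makes them coincide when two integers are equal. We then express ``$u$ has a prefix in $W$'' by a Diophantine equation, and apply the operation to all candidate solutions below $2^{|u|}$. Finally, we show that the resulting composite operation can be stored in two parameters of order three.

\paragraph{A test on pairs of words.}
For natural numbers $p\geq q$, let
\[
\theta_{p,q}(x,y)=(x^p\,y\,x^q,\ x^q\,y\,x^p).
\]
We call $\theta_{p,q}$ a \defin{test}, and say that it \defin{succeeds} if $p=q$.

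\begin{lemma}\label{lem:test}
Let $x,y$ be non-empty words, and let $(x',y')$ be the image of $(x,y)$ under a composition of tests. Then $x'$ and $y'$ are non-empty, and the following holds.
\begin{enumerate}
\item If $x=y$, then $x'=y'$ and this word is a power of $x$.
\item If $x\lhd y$ and none of the tests succeeds, then $x'\lhd y'$.
\item If one of the tests succeeds, then $x'=y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider one test $\theta_{p,q}$. Both components of $\theta_{p,q}(x,y)$ contain $y$, so they are non-empty. If $x=y$, both are equal to $x^{p+q+1}$. If $p>q$, the first begins with $x^qx$ and the second with $x^qy$, so $\lhd$ is preserved by~\eqref{eq:lhd}. If $p=q$, they are equal. The lemma follows by induction on the number of tests.
\end{proof}

\begin{example}
We have $\theta_{1,0}(a,b)=(ab,ba)$ and $\theta_{1,1}(ab,ba)=(abbaab,abbaab)$. Further tests only produce pairs of equal powers of $abbaab$.
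\end{example}

\paragraph{From $W$ to an equation.}
Apply Theorem~\ref{thm:dprm} to the set $\{(\val(v),2^{|v|})\mid v\in W\}$, and name the variables of the resulting polynomial $D(X_1,X_2,X_4,\dots,X_k)$, with $k\geq 3$. By separating positive and negative monomials, write
\begin{equation}\label{eq:PQ}
D(X_1,X_2,X_4,\dots,X_k)^2+(X_0-X_1-X_2X_3)^2=P-Q,
\end{equation}
where $P,Q\in\N[X_0,\dots,X_k]$. Then $P\geq Q$ at every point of $\N^{k+1}$. Call a node $u$ \defin{caught} if
\[
P(\val(u),\bar m)=Q(\val(u),\bar m)\quad\text{for some }\bar m\in\{0,\dots,2^{|u|}-1\}^k.
\]

\begin{lemma}\label{lem:caught}
Every caught node has a prefix in $W$. For each $v\in W$, all sufficiently long extensions of $v$ are caught.
\end{lemma}

\begin{proof}
Let $\bar m=(m_1,\dots,m_k)$ witness that $u$ is caught. Both squares in~\eqref{eq:PQ} vanish. Hence $m_1=\val(v)$ and $m_2=2^{|v|}$ for some $v\in W$, and $\val(u)=\val(v)+2^{|v|}m_3$. Since $m_2<2^{|u|}$, we have $|v|<|u|$. Since $\val(u)\equiv\val(v)$ modulo $2^{|v|}$, the first $|v|$ digits of $u$ form $v$.

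Conversely, let $v\in W$. Put $m_1=\val(v)$ and $m_2=2^{|v|}$, and choose $m_4,\dots,m_k$ so that $D$ vanishes. Take $\ell$ such that all these numbers are less than $2^\ell$. If $u=vv'$ and $|u|\geq\ell$, then $m_3=\val(v')<2^{|u|}$ completes a witness for $u$.
\end{proof}

\paragraph{The marking.}
Let $K=2^k$ and let $\bar\delta^1,\dots,\bar\delta^K$ enumerate $\{0,1\}^k$. For each node $u$ we define a family of maps $G_u(p_0,\bar p)$ on pairs of words, indexed by $p_0\in\N$ and $\bar p\in\N^k$:
\begin{align}
G_\epsilon(p_0,\bar p)&=\theta_{P(p_0,\bar p),\,Q(p_0,\bar p)},\label{eq:G0}\\
G_{ud}(p_0,\bar p)&=G_u(2p_0+d,\,2\bar p+\bar\delta^K)\circ\cdots\circ G_u(2p_0+d,\,2\bar p+\bar\delta^1).\label{eq:G1}
\end{align}

\begin{lemma}\label{lem:box}
Let $\ell=|u|$. Then $G_u(p_0,\bar p)$ is the composition, in some order, of the tests
\[
G_\epsilon\bigl(2^\ell p_0+\val(u),\ 2^\ell\bar p+\bar m\bigr)\quad\text{for }\bar m\in\{0,\dots,2^\ell-1\}^k.
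\]
\end{lemma}

\begin{proof}
This is clear for $u=\epsilon$. Assume it for $u$ and expand each factor of~\eqref{eq:G1}. The first index of every test is $2^\ell(2p_0+d)+\val(u)=2^{\ell+1}p_0+\val(ud)$. The other indices are $2^{\ell+1}\bar p+(2^\ell\bar\delta^j+\bar m)$. As $j$ and $\bar m$ vary, $2^\ell\bar\delta^j+\bar m$ takes each value in $\{0,\dots,2^{\ell+1}-1\}^k$ once.
\end{proof}

We define a computable marking by
\begin{equation}\label{eq:marking}
(x_\epsilon,y_\epsilon)=(a,b),\qquad (x_{ud},y_{ud})=G_u(0,\bar 0)(x_u,y_u).
\end{equation}
By Lemma~\ref{lem:box}, $G_u(0,\bar 0)$ is a composition of tests, and one of them succeeds iff $u$ is caught. Lemma~\ref{lem:test} therefore gives (R1) and (R2). It also shows that $ud$ is dead iff $u$ is dead or caught. As $\epsilon$ is live, a node is dead iff one of its proper prefixes is caught. Properties (R3) and (R4) now follow from Lemma~\ref{lem:caught}.

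\paragraph{Construction of the grammar.}
We use the homogeneous types
\[
\sigma=o\to o,\qquad \nu=\sigma\to\sigma,\qquad
\tau=\underbrace{\nu\to\cdots\to\nu}_{k+1}\to\sigma\to\sigma\to\sigma,
\]
of orders $1$, $2$ and $3$. The variables are $z:o$, then $x,y:\sigma$, then $m,n,n_0,\dots,n_k:\nu$, and finally $\phi_0,\phi_1:\tau$. The non-terminals $\Zero,\One:\nu$ and $\Add,\Mul:\nu\to\nu\to\nu$ have the rules
\begin{align*}
\Zero\;x\,z&\to z, & \Add\;m\,n\,x\,z&\to m\,x\,(n\,x\,z),\\
\One\;x\,z&\to x\,z, & \Mul\;m\,n\,x\,z&\to m\,(n\,x)\,z.
\end{align*}
For $R\in\N[X_0,\dots,X_k]$, fix an expression of $R$ in terms of $0,1,+,\times$. Let $[R]:\nu$ be the term obtained from it by using $\Zero,\One,\Add,\Mul$ and writing $n_i$ for $X_i$.

The non-terminals $H_0,H_1:\tau$ implement~\eqref{eq:G0}:
\begin{align*}
H_0\;n_0\cdots n_k\;x\,y\,z&\to[P]\;x\;(y\;([Q]\;x\;z)),\\
H_1\;n_0\cdots n_k\;x\,y\,z&\to[Q]\;x\;(y\;([P]\;x\;z)).
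\end{align*}
For $d,i\in\{0,1\}$, the non-terminals $N_{d,i}:\tau\to\tau\to\tau$ implement~\eqref{eq:G1}:
\[
N_{d,i}\;\phi_0\,\phi_1\;n_0\cdots n_k\;x\,y\,z\to r^d_{K,i}\;z.
\]
Here the terms $r^d_{j,i}:\sigma$ are defined by $r^d_{0,0}=x$, $r^d_{0,1}=y$ and, for $1\leq j\leq K$,
\[
r^d_{j,i}=\phi_i\;[2X_0+d]\;[2X_1+\delta^j_1]\cdots[2X_k+\delta^j_k]\;\,r^d_{j-1,0}\;\,r^d_{j-1,1}.
\]
The remaining non-terminals are $I:o$ and $F:\tau\to\tau\to\sigma\to\sigma\to o$, with the rules
\[
I\to F\,H_0\,H_1\,a\,b,\qquad
F\,\phi_0\,\phi_1\,x\,y\to\br\;\,e\;\,(x\,f_0)\;\,(y\,f_1),
\]
where $f_d$ abbreviates
\[
F\;(N_{d,0}\,\phi_0\,\phi_1)\;(N_{d,1}\,\phi_0\,\phi_1)\;(\phi_0\,\Zero\cdots\Zero\;x\,y)\;(\phi_1\,\Zero\cdots\Zero\;x\,y)
\]
with $k+1$ copies of $\Zero$ in each of the last two arguments.

This defines $\mathcal S_W$. All types are homogeneous, and the largest order, that of $F$ and the $N_{d,i}$, is four. The grammar is safe: the arguments of order three contain no variable other than $\phi_0,\phi_1$, those of order two contain no variable other than the $n_i$, and those of order one do not contain $z$.

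\paragraph{Correctness of the grammar.}
In this paragraph, terms contain no variables. We define what they \defin{denote} as follows.
\begin{itemize}
\item A term $r:\sigma$ denotes a word $g$ if $r\,s\to^*g(s)$ for every $s:o$.
\item A term $r:\nu$ denotes $p\in\N$ if $r\,r'$ denotes $g^p$ whenever $r'$ denotes $g$.
\item A pair $(r_0,r_1)$ of terms of type $\tau$ denotes $G_u$ if, whenever $s_0,\dots,s_k$ denote numbers $p_0,\dots,p_k$ and $s,s'$ denote words $g,h$, the terms $r_0\,s_0\cdots s_k\,s\,s'$ and $r_1\,s_0\cdots s_k\,s\,s'$ denote the two components of $G_u(p_0,\dots,p_k)(g,h)$.
\end{itemize}

The terms $a$ and $b$ denote the letters $a$ and $b$, and $\Zero$ and $\One$ denote $0$ and $1$. Suppose that $r,r'$ denote $p,q$ and that $s$ denotes $g$. Then for every $s':o$,
\begin{align*}
\Add\;r\,r'\,s\,s'&\to r\,s\,(r'\,s\,s')\to^*g^p(r'\,s\,s')\to^*g^{p+q}(s'),\\
\Mul\;r\,r'\,s\,s'&\to r\,(r'\,s)\,s'\to^*(g^q)^p(s').
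\end{align*}
Hence, if each $n_i$ is replaced by a term denoting $p_i$, then $[R]$ denotes $R(p_0,\dots,p_k)$. It follows that $(H_0,H_1)$ denotes $G_\epsilon$.

Assume that $(r_0,r_1)$ denotes $G_u$. In the rule of $N_{d,i}$, replace $\phi_0,\phi_1$ by $r_0,r_1$, each variable $n_h$ by a term denoting a number $p_h$, and $x,y$ by terms denoting two words. By induction on $j$, the terms $r^d_{j,0}$ and $r^d_{j,1}$ then denote the image of these two words under the $j$ rightmost factors of~\eqref{eq:G1}. Taking $j=K$ shows that $(N_{d,0}\,r_0\,r_1,\ N_{d,1}\,r_0\,r_1)$ denotes $G_{ud}$.

Say that $F\,r_0\,r_1\,s\,s'$ \emph{stands for} $u$ if $(r_0,r_1)$ denotes $G_u$ and $s,s'$ denote $x_u,y_u$. The initial symbol rewrites to a term that stands for $\epsilon$. By the preceding argument and~\eqref{eq:marking}, a term that stands for $u$ rewrites to $\br\;e\;x_u(s_0)\;y_u(s_1)$, where $s_d$ stands for $ud$. This matches~\eqref{eq:tree}, so every finite approximation of $t_\epsilon$ is below the tree generated by $\mathcal S_W$. Since $t_\epsilon$ contains no $\bot$, the two trees are equal. This completes the proof of Theorem~\ref{thm:reflection}.\qed

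\section{The Ordinals of Higher-Order Languages}\label{sec:ordinals}

\subsection{The Lexicographic Order of $L(\mathcal S_W)$}

Fix $W$ and the marking of Theorem~\ref{thm:reflection}. Define words $w(u)$ by
\[
w(\epsilon)=\epsilon,\qquad w(u0)=w(u)\,x_u,\qquad w(u1)=w(u)\,y_u,
\]
and let $L(u)=\{w(uv)\mid v\in\{0,1\}^*\}$. By~\eqref{eq:tree}, the language of $\mathcal S_W$ is $L(\epsilon)$. By~\eqref{eq:lhd},
\begin{equation}\label{eq:split}
\text{if $u$ is live, $z\in L(u0)$ and $z'\in L(u1)$, then }z\lhd z'.
\end{equation}

An \defin{exit} is a dead node whose parent is live. Let $C$ be the set of live nodes and exits. By (R1) and (R2), proper prefixes of elements of $C$ are live, and each dead node extends exactly one exit. The \defin{block} of $u\in C$ is $\{w(u)\}$ if $u$ is live, and $L(u)$ if $u$ is an exit. The blocks cover $L(\mathcal S_W)$.

\begin{lemma}\label{lem:blocks}
The block of an exit $u$ is included in $w(u)\,x_u^*$ and has type $\omega$. If $u<u'$ are in $C$, then every word in the block of $u$ is smaller than every word in the block of $u'$.
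\end{lemma}

\begin{proof}
By (R2), both marks of every extension of an exit $u$ are non-empty powers of $x_u$. Hence $L(u)$ is an infinite subset of $w(u)\,x_u^*$, and it has type $\omega$.

Let $u<u'$ be in $C$. If $u$ is a proper prefix of $u'$, then $u$ is live and $w(u)$ is a proper prefix of every word in $L(u')$. Otherwise $u$ extends $s0$ and $u'$ extends $s1$ for some node $s$. This node is live, so~\eqref{eq:split} applies.
\end{proof}

\begin{lemma}\label{lem:descending}
The language $L(\mathcal S_W)$ has an infinite decreasing sequence iff some branch with infinitely many $0$'s avoids $W$. Moreover, such a branch is arithmetical in any given decreasing sequence.
\end{lemma}

\begin{proof}
Let such a branch be given, and let $s_10,s_20,\dots$ be its prefixes that end with $0$, by increasing length. Each $s_j$ is live and $s_{j+1}1$ extends $s_j0$. So $w(s_11)>w(s_21)>\cdots$ by~\eqref{eq:split}.

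Conversely, let $z_0>z_1>\cdots$ be words of the language, and let $u_i\in C$ be the node whose block contains $z_i$. As the marking is computable, $u_i$ can be found from $z_i$ by exhaustive search. By Lemma~\ref{lem:blocks}, the sequence $(u_i)$ is non-increasing and takes each value finitely often.

Call a node \emph{stable} if it is a prefix of all but finitely many $u_i$. The root is stable. If $s$ is stable, then from some point on each $u_i$ extends $s0$ or $s1$, and once one of them extends $s0$ all later ones do. So exactly one child of $s$ is stable. The stable nodes thus form a branch $\beta$, which is arithmetical in $(z_i)$. Each stable node is a proper prefix of an element of $C$, hence is live. Therefore $\beta$ avoids $W$.

Suppose that $\beta=s1^\omega$. Take $i$ such that $u_i$ extends $s$, and take $m>|u_i|$. Then $u_i$ is smaller than every extension of $s1^m$. As $s1^m$ is stable, we get $u_j>u_i$ for some $j>i$, a contradiction.
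\end{proof}

\subsection{Encoding Trees over the Integers}

Encode $s=(n_1,\dots,n_j)\in\N^*$ by the node $\code s=1^{n_1}0\cdots1^{n_j}0$. For a decidable $\N$-tree $T$, let
\[
W_T=\{\code s\mid s\notin T\}\qquad\text{and}\qquad L_T=L(\mathcal S_{W_T}).
\]
The encoding extends to a bijection between the paths of $T$ and the branches with infinitely many $0$'s that avoid $W_T$. If $s\in T$ and $n\in\N$, then no prefix of $\code s1^n$ is in $W_T$, so this node is live by (R3).

\begin{proposition}\label{prop:tree}
The language $L_T$ is well-ordered iff $T$ is well-founded, and in that case its type is at least $\rk(T)$.
\end{proposition}

\begin{proof}
The equivalence follows from Lemma~\ref{lem:descending}. Assume that $T$ is well-founded, and let $\lambda(s)$ be the type of $L(\code s)$ for $s\in T$. Let $sn\in T$. The set $L(\code{sn})=L(\code s1^n0)$ is included in $L(\code s)$. As $\code s1^n$ is live, all its words are smaller than $w(\code s1^{n+1})$ by~\eqref{eq:split}, and this word belongs to $L(\code s)$. Hence $\lambda(sn)<\lambda(s)$. By well-founded induction, $\lambda(s)\geq\rk(s)$ for all $s\in T$.
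\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For every ordinal $\alpha$ and every $n\geq 4$, the following are equivalent.
\begin{enumerate}
\item $\alpha$ is the type of a safe language of order four.
\item $\alpha$ is the type of a language of order $n$.
\item $\alpha$ is computable.
\end{enumerate}
Moreover, every computable ordinal is the Hausdorff rank of a scattered safe language of order four.
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Languages of order $n$ are decidable by Theorem~\ref{thm:mso}, and so is the lexicographic order. Hence (2) implies (3).

Let $\alpha$ be computable, and let $T$ be a decidable $\N$-tree of rank $\alpha+1$. By Proposition~\ref{prop:tree}, $L_T$ is well-ordered and its type exceeds $\alpha$. So there is a word $z_\alpha\in L_T$ whose predecessors in $L_T$ have type $\alpha$. The set of all words smaller than $z_\alpha$ is regular. By Theorem~\ref{thm:damm}, its intersection with $L_T$ is a safe language of order four, which proves (1).

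For the last statement, apply (1) to the computable ordinal $\omega^\alpha$.
\end{proof}

In particular, some language of order four has type $\varepsilon_0$ and Hausdorff rank $\varepsilon_0$. This contradicts both parts of the conjecture of~\cite{EI11}, at every order from four on.

\begin{remark}[Unambiguous grammars]
The grammar $\mathcal S_W$ may derive a word in several ways, but the conjecture also fails for unambiguous grammars. Add a letter $\#<a$, and give $F$ a last parameter $z:o$, initially $e$. In the rule of $F$, replace the leaf $e$ by $\#\,z$, and pass $a\,z$ to $f_0$ and $b\,z$ to $f_1$. The grammar remains safe and of order four.

The word derived at node $u$ is now $w(u)\#$ followed by a mirror copy of $u$, so every word has exactly one derivation. Since $\#$ is the least letter, the blocks are ordered as before. The block of an exit $u$ contains finitely many words beginning with $w(u)x_u^j\#$ for each $j$, because $|w(uv)|\geq|v|$, and these finite sets increase with $j$. So this block still has type $\omega$, and the type of the language is unchanged.
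\end{remark}

\section{Some Consequences}\label{sec:consequences}

\subsection{Decision Problems}

Recall that the two properties in the next theorem are decidable for context-free grammars~\cite{Esik11}.

\begin{theorem}\label{thm:pi11}
Whether a safe grammar of order four generates a well-ordered language, and whether it generates a scattered language, are $\Pi^1_1$-complete problems. The same holds for arbitrary grammars of any order $n\geq 4$.
\end{theorem}

\begin{proof}
Membership in the language is decidable uniformly in the grammar. So the absence of an infinite decreasing sequence and the absence of a subset of type $\eta$ are $\Pi^1_1$ statements.

For hardness, we reduce from Theorem~\ref{thm:kleene}(1). Given a decidable $\N$-tree $T$, let
\[
T'=\{(2n_1+d_1,\dots,2n_j+d_j)\mid(n_1,\dots,n_j)\in T,\ d_1,\dots,d_j\in\{0,1\}\}.
\]
A grammar for $L_{T'}$ is computable from an algorithm deciding $T$. If $T$ is well-founded, then so is $T'$. Then $L_{T'}$ is well-ordered, and hence scattered.

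If $T$ has a path $(n_i)_{i\geq1}$, let $g(d_1\cdots d_j)=\code{(2n_1+d_1,\dots,2n_j+d_j)}$. Each $g(u)$ is live. The map $g$ preserves the proper prefix relation, and it preserves $\lhd$ because $1^{2n}0\lhd1^{2n+1}0$. By Lemma~\ref{lem:blocks}, $u\mapsto w(g(u))$ embeds $(\{0,1\}^*,<)$ in $L_{T'}$. The subset $\{00,11\}^*01$ has type $\eta$, so $L_{T'}$ is neither scattered nor well-ordered.
\end{proof}

A language is \defin{bounded} if it is included in $z_1^*\cdots z_m^*$ for some words $z_1,\dots,z_m$.

\begin{corollary}\label{cor:simple}
The following problems are undecidable for safe grammars of order four.
\begin{enumerate}
\item Given that the language is well-ordered, is its type less than $\omega^2$?
\item Is the language bounded?
\end{enumerate}
\end{corollary}

\begin{proof}
Given a Turing machine $M$, let $W_M=\{\epsilon\}$ if $M$ halts and $W_M=\emptyset$ otherwise. An algorithm enumerating $W_M$ is computable from $M$.

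For (1), take $W=W_M\cup1^*0$. No branch containing a $0$ avoids $W$, so $L(\mathcal S_W)$ is well-ordered by Lemma~\ref{lem:descending}. If $M$ halts, then $C$ is finite by (R4), and the type is less than $\omega^2$ by Lemma~\ref{lem:blocks}. Otherwise every $1^n$ is live and every $1^n0$ is a prefix of an exit. There are then infinitely many blocks of type $\omega$, and the type is at least $\omega^2$.

For (2), take $W=W_M$. If $M$ halts, the language is included in a finite union of sets $w(u)\,x_u^*$, so it is bounded. Otherwise all nodes are live. By~\eqref{eq:split}, uncountably many infinite words then have all their prefixes among the prefixes of the language. For a subset of $z_1^*\cdots z_m^*$, every such infinite word has the form $z_1^{j_1}\cdots z_{i-1}^{j_{i-1}}z_i^\omega$, so there are only countably many.
\end{proof}

\subsection{Grammars \emph{vs} Schemes}

Theorem~\ref{thm:main} uses a different grammar for each ordinal. In fact, one grammar accounts for all of them.

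\begin{theorem}\label{thm:harrison}
Some safe language of order four has type $\ck\cdot(1+\eta)+\gamma$ for a computable ordinal $\gamma$, and has no infinite hyperarithmetical decreasing sequence. Every computable ordinal is the type of its intersection with a suitable regular language.
\end{theorem}

\begin{proof}
Let $T$ be given by Theorem~\ref{thm:kleene}(2). By Proposition~\ref{prop:tree}, $L_T$ is not well-ordered. By Lemma~\ref{lem:descending}, a hyperarithmetical decreasing sequence in $L_T$ would yield a hyperarithmetical path of $T$, so there is none. Theorem~\ref{thm:kleene}(3) gives the type of $L_T$. Each computable ordinal is thus the type of the set of predecessors of some word in $L_T$, and we conclude as in the proof of Theorem~\ref{thm:main}.
\end{proof}

For deterministic schemes, Theorem~\ref{thm:mso} rules out each of these phenomena, without any safety assumption.

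\begin{proposition}\label{prop:schemes}
Consider recursion schemes of all orders, safe or not.
\begin{enumerate}
\item Some computable ordinal exceeds the type of every well-ordered frontier of a scheme.
\item No frontier of a scheme has an initial segment of type $\ck$.
\item If the frontier of a scheme is not well-ordered, it has an infinite computable decreasing sequence.
\end{enumerate}
\end{proposition}

\begin{proof}
The frontier and its order are MSO-definable in the generated tree, and they are decidable uniformly in the scheme.

(1) Being well-ordered is an MSO property, so the set of schemes with a well-ordered frontier is decidable. The sum of all these frontiers, taken along an enumeration of the schemes, is a computable well-order. The successor of its type is as required.

(2) The largest well-ordered initial segment of the frontier is MSO-definable. By reflection, it is marked in the tree of another scheme. It is therefore decidable, and its type is less than $\ck$.

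(3) By selection, some scheme marks a non-empty subset of the frontier with no least element. This subset is decidable, so one can repeatedly search it for a smaller element.
\end{proof}

Together with Theorem~\ref{thm:main}, the first item shows that safe grammars of order four define ordinals that no deterministic scheme of any order defines.

\begin{remark}[Orders two and three]
The grammar $\mathcal S_W$ has order four because its words have order one, its exponents have order two, and the composite tests $G_u$ take exponents as arguments and are passed as parameters. We do not know how to save an order. The conjectured bounds hold at order one~\cite{EI11} and fail from order four on; the two intermediate orders remain open.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BDSW17} M. Benedikt, T. Duff, A. Sharad and J. Worrell. Polynomial automata: zeroness and applications. In \emph{LICS}, 2017.

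\bibitem{BE10} S.~L. Bloom and Z. \'Esik. Algebraic ordinals. \emph{Fundamenta Informaticae} 99(4):383--407, 2010.

\bibitem{BPS18} A. Boiret, R. Pi\'orkowski and J. Schmude. Reducing transducer equivalence to register automata problems solved by ``Hilbert method''. In \emph{FSTTCS}, 2018.

\bibitem{BC10} L. Braud and A. Carayol. Linear orders in the pushdown hierarchy. In \emph{ICALP}, 2010.

\bibitem{BCOS20} C.~H. Broadbent, A. Carayol, C.-H.~L. Ong and O. Serre. Higher-order recursion schemes and collapsible pushdown automata: logical properties. arXiv:2010.06366, 2020.

\bibitem{Damm82} W. Damm. The IO- and OI-hierarchies. \emph{Theoretical Computer Science} 20:95--207, 1982.

\bibitem{DG86} W. Damm and A. Goerdt. An automata-theoretical characterization of the OI-hierarchy. \emph{Information and Control} 71:1--32, 1986.

\bibitem{Esik11} Z. \'Esik. Scattered context-free linear orderings. In \emph{DLT}, 2011.

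\bibitem{EI11} Z. \'Esik and S. Iv\'an. Context-free ordinals. arXiv:1103.5421, 2011. See also: Hausdorff rank of scattered context-free linear orders. In \emph{LATIN}, 2012.

\bibitem{GI19b} K. Gelle and S. Iv\'an. On the order type of scattered context-free orderings. arXiv:1909.08543, 2019.

\bibitem{GI19a} K. Gelle and S. Iv\'an. The ordinal generated by an ordinal grammar is computable. arXiv:1811.03595, 2018.

\bibitem{Har68} J. Harrison. Recursive pseudo-well-orderings. \emph{Transactions of the American Mathematical Society} 131:526--543, 1968.

\bibitem{KM09} B. Khoussainov and M. Minnes. Model-theoretic complexity of automatic structures. \emph{Annals of Pure and Applied Logic} 161(3):416--426, 2009.

\bibitem{KNU02} T. Knapik, D. Niwi\'nski and P. Urzyczyn. Higher-order pushdown trees are easy. In \emph{FoSSaCS}, 2002.

\bibitem{KDG20} N. Kobayashi, U. Dal Lago and C. Grellois. On the termination problem for probabilistic higher-order recursive programs. \emph{Logical Methods in Computer Science} 16(4), 2020.

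\bibitem{Mat93} Yu.~V. Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.

\bibitem{Ong06} C.-H.~L. Ong. On model-checking trees generated by higher-order recursion schemes. In \emph{LICS}, 2006.

\bibitem{Ros82} J.~G. Rosenstein. \emph{Linear Orderings}. Academic Press, 1982.

\bibitem{Sacks90} G.~E. Sacks. \emph{Higher Recursion Theory}. Springer, 1990.

\bibitem{Schw76} H. Schwichtenberg. Definierbare Funktionen im $\lambda$-Kalk\"ul mit Typen. \emph{Archiv f\"ur mathematische Logik und Grundlagenforschung} 17:113--114, 1976.

\bibitem{XS26} M. Xiao and Y. Sun. Tree equivalence of higher-order recursion schemes is undecidable. arXiv:2610.39678, 2026.

\end{thebibliography}

\end{document}
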